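\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsfonts,theorem,cite,appendix}

\title{Wiretap Channels with Zero Leakage:\\ Capacity Theorems and the Lov\'asz Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\par}}

\begin{document}

\maketitle

\begin{abstract}
The secrecy capacity of a wiretap channel tolerates a leakage that vanishes with the blocklength. Shannon's notion of perfect secrecy tolerates none. In this paper, we study the capacity $C_0$ of the discrete memoryless wiretap channel under exactly zero leakage and vanishing error probability. We show that $C_0$ is the rate above which the leakage cannot decay faster than exponentially, and we give a single-letter upper bound for every channel. Next, we consider deterministic main channels. When the main output is binary, we prove for every eavesdropper that $C_0=\log(1+\beta)$, where $\beta$ is the largest total variation distance at the receiver between two input distributions that the eavesdropper cannot distinguish. When the main output is arbitrary and the rows of the eavesdropping channel span a simplex, we determine the whole region of total and secret rates. These formulas are single-letter, although the Csisz\'ar--K\"orner expression with a zero-leakage constraint can fall short of them at every finite blocklength. We also determine $C_0$ for two classes of noisy main channels. Finally, for a noiseless main channel and a modulo-additive eavesdropper, we show that $e^{C_0}$ lies between the linear Shannon capacity and the Lov\'asz number of a Cayley graph. This gives $C_0$ for all typewriter and Paley eavesdroppers. In particular, a wiretap channel on five symbols has $C_0=\frac12\log 5$.
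\end{abstract}

\newpage

\section{Introduction}

We consider a transmitter, Alice, who wishes to send a message to Bob over a discrete memoryless channel that is overheard by Eve. Shannon \cite{shannon49} called a system perfectly secret if Eve's observation is independent of the message. Wyner \cite{wyner} and Csisz\'ar and K\"orner \cite{CK} asked only that the leaked information per channel use tend to zero, and found the capacity $C_s$ under this requirement. The same rate is achievable when the total leakage tends to zero \cite{csiszar96,MW}. Ozel and Ulukus \cite{OU} showed how channel orderings and cyclic shift symmetry simplify the auxiliary random variables in these results, and symmetry has recently been used in the same spirit for channels with quantum outputs \cite{HS}. All of this work concerns leakage that is small but need not be zero.

Zero leakage is a different requirement. It is attained by algebraic codes when Eve sees some of the transmitted symbols without noise \cite{OW,CY}, and it has been compared with its asymptotic relaxations in index coding \cite{MAG}. For a noisy eavesdropper, the closest work is on perfect privacy \cite{CMM,RG}. There, one maximizes a mutual information subject to an independence constraint on a single sample, and it is known that a positive value is possible exactly when a null space condition holds. Such one-letter solutions give zero-leakage codes, but they are in general not optimal. We are not aware of an earlier determination of the zero-leakage capacity $C_0$ in a case where it lies strictly between the one-letter value and the secrecy capacity against a noiseless eavesdropper.

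In this paper, we determine $C_0$ for several broad classes of wiretap channels. First, we consider general channels. We show that $C_0$ depends on Eve's channel only through a vector space, that it is the threshold at which the secrecy exponent becomes infinite, and that it obeys a single-letter upper bound. Thus $C_0$ is to secrecy what the zero-error capacity \cite{shannon56} is to reliability.

Next, we study deterministic main channels, which include the noiseless one. We derive an outer bound whose value at the maximum secret rate is given by a linear program, and we prove that it is tight in two cases. The first is a binary main output with an arbitrary eavesdropper (Theorem \ref{th_bin}). The second is an arbitrary main output with a \emph{simplicial} eavesdropper, a class that contains every eavesdropper with a binary output; here we obtain the entire rate region (Theorem \ref{th_simp}). The codes in the two cases are different, but they end with the same step: with a small probability, Alice sends a dummy sequence whose distribution cancels the remaining leakage exactly. We then extend the second construction to noisy main channels.

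Finally, we turn to cyclic shift symmetric channels. A noiseless main channel with a modulo-additive eavesdropper is among the simplest channels in \cite{OU}, as it needs neither rate splitting nor channel prefixing. We show that under zero leakage it is governed by a graph. Our upper bound becomes the Lov\'asz number \cite{lovasz} of this graph, and subgroups that are independent sets in its powers give codes. We do not obtain a formula for every wiretap channel, and we state in Section \ref{concl} what remains open.

Several of our tools have precedents. Covering a distribution pointwise and then filling in the remainder is used for exact common information in \cite{KLE,YT}. The quantity that controls our binning lemma is the maximal leakage of \cite{IWK}, and we bound it as in Arimoto's strong converse \cite{arimoto}. For a noiseless main channel, our linear program is the information storability of \cite{MK}. Summing Fourier coefficients over a dual code is a standard way to bound leakage, see, e.g., \cite{DS}. The one-letter duality between indistinguishable distributions and uniform approximation appears in \cite{BIVW}.

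\section{Model and Background}

The alphabets $\cX$, $\cY$ and $\cZ$ are finite. Bob's channel is $W_B(y|x)$ and Eve's channel is $W_E(z|x)$. Logarithms are natural. We write measures as row vectors, so that $PW_E$ is the output distribution due to the input distribution $P$. For a signed measure $\nu$ and a function $\psi$, we write $\nu(\psi)=\sum_x\nu(x)\psi(x)$, and $\|\nu\|$ is the $\ell_1$ norm.

Alice has a secret message $M$ and an open message $M'$, which are independent and uniform on sets of sizes $N_s$ and $N_o$. She maps them to $X^n$ by a stochastic encoder, and Bob estimates both from $Y^n$. Let $P_m$ be the distribution of $X^n$ given $M=m$. The code has \emph{zero leakage} if
\begin{align}
I(M;Z^n)=0 \label{zl}
\end{align}
that is, if $P_mW_E^n$ is the same for all $m$. A pair $(R,R_s)$ with $0\le R_s\le R$ is achievable if there are zero-leakage codes whose average error probability tends to zero, with $\liminf\frac1n\log N_s\ge R_s$ and $\liminf\frac1n\log (N_sN_o)\ge R$. The \emph{zero-leakage region} is the closure of the set of achievable pairs, and $C_0$ is the largest $R_s$ in it. For $C_0$, we may take $N_o=1$.

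The classical counterpart of $C_0$ is as follows.
\begin{theorem}[\!\!\cite{CK,csiszar96}] \label{th_ck}
Let
\begin{align}
C_s=\max_{V\to X\to Y,Z} I(V;Y)-I(V;Z) \label{cs}
\end{align}
For every positive rate below $C_s$, there are codes whose error probability and whose leakage $I(M;Z^n)$ both tend to zero. No rate above $C_s$ is achievable, even if only $\frac1nI(M;Z^n)\to0$ is required.
\end{theorem}
In particular, $C_0\le C_s$.

Throughout the paper, $\cL$ denotes the following space of real functions on $\cX$:
\begin{align}
\cL=\mathrm{span}\{W_E(z|\cdot):z\in\cZ\}
\end{align}
It contains the constant functions. Two signed measures on $\cX^n$ are \emph{equivalent}, written $\nu\equiv\nu'$, if $\nu W_E^n=\nu'W_E^n$. This holds if and only if $\nu(\psi)=\nu'(\psi)$ for all $\psi\in\cL^{\otimes n}$. Equivalent measures have the same total mass, and equivalence is preserved by linear combinations and by tensor products. Condition (\ref{zl}) says that all the $P_m$ are equivalent.

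\section{General Wiretap Channels}

Imposing (\ref{zl}) on the $n$-letter version of (\ref{cs}) gives
\begin{align}
C^{(n)}=\frac1n\max\left\{I(V;Y^n):\ V\to X^n\to Y^n,Z^n,\ \ I(V;Z^n)=0\right\} \label{cn}
\end{align}
The maximum exists, since $|\cY|^n$ values of $V$ suffice to attain the capacity of a channel from $V$ to $Y^n$. The next theorem collects the facts that hold for all channels. Its proof is in Appendix \ref{app_gen}.

\begin{theorem} \label{th_gen}
For every wiretap channel, the following hold.
\begin{enumerate}
\item[(a)] $C_0=\sup_nC^{(n)}$. It depends on $W_E$ only through $\cL$, and it is positive if and only if $W_B(y|\cdot)\notin\cL$ for some $y$.
\item[(b)] There is a finite constant $\kappa$, depending only on $W_E$, with the following property. If codes of rate $R_s$ have vanishing error probability and $\max_m\|P_mW_E^n-P_1W_E^n\|\le e^{-\kappa n}$, then $R_s\le C_0$.
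\item[(c)] For every channel $F$ from $\cX$ to $\cY$ with $F(y|\cdot)\in\cL$ for all $y$,
\begin{align}
C_0\le\max_x D\big(W_B(\cdot|x)\,\|\,F(\cdot|x)\big) \label{ub}
\end{align}
\end{enumerate}
\end{theorem}

The positivity condition in part (a) is the null space condition of perfect privacy \cite{CMM,RG}. Part (b) gives $C_0$ a meaning inside the classical theory. Below $C_0$ the leakage can be zero, while above $C_0$ its exponent is at most $\kappa$ for every reliable code. In part (c), $F$ is a fictitious main channel over which nothing can be sent with zero leakage.

\section{Wiretap Channels with a Deterministic Main Channel}

In this section, $Y=g(X)$ for a function $g$ onto $\cY$. For an input distribution $P$, let
\begin{align}
w_P(y)=\max\left\{P'(g^{-1}(y)):\ P'\mbox{ is a distribution and }P'\equiv P\right\} \label{w}
\end{align}
This is the largest probability with which Alice can deliver $y$ while making Eve believe that she uses $P$. For $\mu\ge0$, we define
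\begin{align}
\Phi(\mu)=(1+\mu)\log\max_P\sum_y w_P(y)^{\frac1{1+\mu}},\qquad \Lambda=e^{\Phi(0)}
\end{align}
Equivalently, $\Lambda$ is the value of the linear program
\begin{align}
\Lambda=\max\Big\{\sum_yP^{(y)}(g^{-1}(y)):\ \mbox{the distributions }P^{(y)},\ y\in\cY,\mbox{ are equivalent}\Big\} \label{lp}
\end{align}
As in \cite{OU}, the parameter $\mu$ indexes the supporting lines of the rate region. The following outer bound is proved in Appendix \ref{app_out}.

\begin{theorem} \label{th_out}
For a deterministic main channel and any eavesdropper, every pair in the zero-leakage region satisfies
\begin{align}
\mu R+R_s\le\Phi(\mu),\qquad\forall\mu\ge0 \label{region}
\end{align}
In particular, $C_0\le\log\Lambda$. Moreover, in any zero-leakage code, Bob decodes $M$ correctly with probability at most $\Lambda^n/N_s$.
\end{theorem}

\subsection{Binary Main Output}

Let $\cY=\{0,1\}$, and define
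\begin{align}
\beta=\max_{P\equiv P'}\ P(g^{-1}(1))-P'(g^{-1}(1))=2\min_{\psi\in\cL}\max_x|g(x)-\psi(x)| \label{beta}
\end{align}
The differences $P-P'$ are exactly the measures $\nu\equiv0$ with $\|\nu\|\le2$, so the second equality is the duality between $\ell_1$ and $\ell_\infty$. By (\ref{lp}), $\Lambda=1+\beta$.

\begin{theorem} \label{th_bin}
If the main channel is deterministic with a binary output, then for every eavesdropper,
\begin{align}
C_0=\log(1+\beta)
\end{align}
\end{theorem}

The proof is in Appendix \ref{app_bin}. The message is the syndrome of $Y^n$ under a linear code. We remark that using the two maximizers in (\ref{beta}) as the inputs of an ordinary code would give Bob a noisy binary channel. For instance, if this channel is symmetric and $\beta$ is small, its capacity is about $\beta^2/2$, whereas $C_0$ is about $\beta$.

As an example, let $X$ be a string of $k$ bits, let $g$ be a non-constant Boolean function, and let Eve see $t$ of the bits at uniformly random positions that are known to her. Then $\cL$ consists of the polynomials of degree at most $t$. Hence $C_0=\log(1+2e_t(g))$, where $e_t(g)$ is the error of the best uniform approximation of $g$ by such polynomials. For the majority of three bits and $t=1$, the best approximation is $\frac12(x_1+x_2+x_3)-\frac14$, and $C_0=\log\frac32$.

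\subsection{Simplicial Eavesdroppers}

\begin{definition}
Eve's channel is simplicial if there are inputs $x_1,\ldots,x_d$ whose rows $W_E(\cdot|x_t)$ are linearly independent, such that every row of $W_E$ is a convex combination of these $d$ rows.
\end{definition}

Every channel of rank at most two is simplicial, and so is every channel whose distinct rows are linearly independent. We denote the coefficients of the convex combination by $T(t|x)$, and view $T$ as a channel. It has two properties. By linear independence, $\nu\equiv\nu'$ if and only if $\nu T^n=\nu'T^n$. Also, since $T(t|x_t)=1$, every distribution on $\{1,\ldots,d\}^n$ is the output of $T^n$ for some input distribution. The second property lets us remove leakage exactly, as follows.

\begin{lemma} \label{lm_bin}
Let Eve's channel be simplicial. Let $\rho_1,\ldots,\rho_N$ be distributions on $\cX^n$, and put
\begin{align}
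A=\sum_{t^n}\max_j\,(\rho_jT^n)(t^n)
\end{align}
Let $0<\epsilon<1$, and let $J\le N$ be an integer with $J>2A\epsilon^{-2}\log(Nd^n)$. Then there are disjoint sets $B_m\subset\{1,\ldots,N\}$ of size $J$ and distributions $\sigma_m$, for $m=1,\ldots,\lfloor N/J\rfloor$, such that the distributions
\begin{align}
P_m=\frac1{1+2\epsilon}\Big(\frac1J\sum_{j\in B_m}\rho_j+2\epsilon\,\sigma_m\Big) \label{pm}
\end{align}
are all equivalent.
\end{lemma}
\begin{Proof}
Let $\pi_j=\rho_jT^n$, let $\bar\pi$ be the average of the $\pi_j$, and let $b(t^n)=\max_j\pi_j(t^n)$. We cut a uniformly random permutation of $\{1,\ldots,N\}$ into the sets $B_m$. Fix $m$ and a sequence $t^n$ with $b(t^n)>0$, and let $S=\sum_{j\in B_m}\pi_j(t^n)/b(t^n)$. This is a sum of $J$ numbers in $[0,1]$ that are drawn without replacement. Its exponential moments are at most those for drawing with replacement \cite[Theorem 4]{hoeffding}, so $\E(1+\epsilon)^S\le e^{\epsilon\E S}$. Since $(1+\epsilon)\log(1+\epsilon)\ge\epsilon$ and $\log(1+\epsilon)\ge\epsilon/2$, Markov's inequality gives
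\begin{align}
\Pr\left[S\ge(1+\epsilon)\E S+\epsilon J/A\right]\le e^{-\epsilon^2J/(2A)}<\frac1{Nd^n}
\end{align}
By the union bound, there is a permutation for which, for all $m$ and at every $t^n$,
\begin{align}
\frac1J\sum_{j\in B_m}\pi_j\le(1+\epsilon)\bar\pi+\frac{\epsilon}{A}\,b \label{dom}
\end{align}
The right hand side has total mass $1+2\epsilon$ and does not depend on $m$. The difference between the two sides is therefore $2\epsilon$ times a distribution, and we choose $\sigma_m$ so that $\sigma_mT^n$ is this distribution. Then $P_mT^n$ does not depend on $m$.
\end{Proof}

\medskip
With this lemma, we can attain every supporting line of the outer bound. The proof of the next theorem is in Appendix \ref{app_simp}.

\begin{theorem} \label{th_simp}
If the main channel is deterministic and Eve's channel is simplicial, then the zero-leakage region is the set of pairs $0\le R_s\le R$ that satisfy (\ref{region}). In particular, $C_0=\log\Lambda$.
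\end{theorem}

For a noiseless main channel, the formula is explicit. If $PT=Q$, then Alice can place mass $w$ on $x$ if and only if $wT(\cdot|x)\le Q$, because the remainder can be produced from $x_1,\ldots,x_d$. Therefore,
\begin{align}
C_0=\log\max_Q\sum_x\ \min_{t:\,T(t|x)>0}\frac{Q(t)}{T(t|x)} \label{noiseless}
\end{align}
where $Q$ ranges over the distributions on $\{1,\ldots,d\}$.

\begin{corollary} \label{cor4}
If the main channel is noiseless and $|\cX|\le4$, then $C_0=\log\Lambda$ for every eavesdropper.
\end{corollary}
\begin{Proof}
Eve's channel is simplicial unless $|\cX|=4$ and its rank is three. In that case, the measures $\nu\equiv0$ form a line. The distributions equivalent to a given $P$ then form a segment, and $w_P(x)$ is attained at one of its two ends. Hence $\Lambda\le2$. On the other hand, the normalized positive and negative parts of a nonzero $\nu\equiv0$ are equivalent and have disjoint supports, so they carry one bit.
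\end{Proof}

\subsection{No Finite Blocklength Suffices in (\ref{cn})}

The following example shows that the formulas above cannot be obtained from (\ref{cn}) at any fixed $n$. Let $\cX=\{0,a,1-a,1\}$ with $0<a<\frac12$, let $Y=X$, and let $Z$ be binary with $W_E(1|x)=x$. Put $c=1/(1-a)$.

\begin{corollary} \label{cor_fin}
For this channel, $C_0=\log(1+c)$. If $a$ is transcendental, then $C^{(n)}<C_0$ for every $n$.
\end{corollary}

The proof is in Appendix \ref{app_fin}.

\section{Wiretap Channels with a Noisy Main Channel}

We now allow an arbitrary main channel and keep Eve's channel simplicial. Let $D_\alpha$ denote the R\'enyi divergence of order $\alpha$. The proof of the following theorem is in Appendix \ref{app_noisy}.

\begin{theorem} \label{th_noisy}
Let Eve's channel be simplicial.
\begin{enumerate}
\item[(a)] For every $V\to X\to Y$, every $\alpha>1$ and every positive distribution $Q$ on $\{1,\ldots,d\}$,
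\begin{align}
C_0\ge\frac{\alpha-1}{\alpha}\Big(I(V;Y)-\sum_vp(v)D_\alpha\big(P_{X|V=v}T\,\|\,Q\big)\Big) \label{lb}
\end{align}
\item[(b)] If the distinct rows of $W_E$ are linearly independent, and $\tau(x)$ is the index of the row that belongs to $x$, then
\begin{align}
C_0=\max_{V\to X\to Y}I(V;Y)-I(V;\tau(X))
\end{align}
\end{enumerate}
\end{theorem}

In part (b), the price of zero leakage is exactly that Eve's noise is lost. In general, her noise can still be used, as the next example shows.

\subsection{A Two-Mode Binary Symmetric Wiretap Channel}

Alice chooses a bit and one of two modes. In the clean mode, both receivers get the bit. In the noisy mode, Bob gets it through BSC($p$) and Eve through BSC($q$), where $0<p<q<\frac12$. The mode is not revealed. By Theorem \ref{th_gen}(a), each mode alone has $C_0=0$. With both modes available,
\begin{align}
C_0=p\log\frac pq+(1-p)\log\frac{1-p}{1-q} \label{dpq}
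\end{align}
The upper bound is (\ref{ub}) with $F=W_E$. For the lower bound, note that $T=W_E$. Let $V$ be a uniform bit sent in the noisy mode, let $Q$ be uniform, and choose $\alpha>1$ such that $p=q^\alpha/\zeta$, where $\zeta=q^\alpha+(1-q)^\alpha$. Then (\ref{lb}) equals $-\frac1\alpha\log\zeta-\frac{\alpha-1}{\alpha}h(p)$, where $h$ is the binary entropy function. Substituting $\log\zeta=h(p)+\alpha\left(p\log q+(1-p)\log(1-q)\right)$ gives (\ref{dpq}). In this code, the clean mode is used only for the rare dummy sequences.

\section{Cyclic Shift Symmetric Wiretap Channels}

In this section, $\cX$ is a finite abelian group $G$, the main channel is noiseless, and $Z=X+U$ with independent noise $U$. For a cyclic group, this channel is cyclic shift symmetric in the sense of \cite{OU}. It is degraded, and $C_s=H(U)$.

Let $\chi_\gamma$, $\gamma\in\hat G$, be the characters of $G$, and let $\hat P(\gamma)=\sum_xP(x)\chi_\gamma(x)$. We define the spectrum of the noise as
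\begin{align}
\Gamma=\{\gamma\in\hat G:\ \hat P_U(\gamma)\ne0\}
\end{align}
Two distributions on $G^n$ are equivalent if and only if their Fourier transforms agree on $\Gamma^n$. The set $\Gamma$ contains $0$ and satisfies $\Gamma=-\Gamma$. Every such set occurs, for instance with $P_U=\frac1{|G|}\big(1+c\sum_{\gamma\in\Gamma\setminus\{0\}}\chi_\gamma\big)$ and a small $c>0$.

Let $\cG$ be the Cayley graph on $\hat G$ in which $\gamma$ and $\gamma'$ are adjacent when $\gamma-\gamma'\in\Gamma\setminus\{0\}$. Its Lov\'asz number $\vartheta(\cG)$ is the largest sum of the entries of a positive semidefinite matrix that has trace one and vanishes on the edges \cite[Theorem 4]{lovasz}. Its linear Shannon capacity (cf. \cite{GR}) is
\begin{align}
\Theta_{\rm lin}(\cG)=\sup\left\{|D|^{1/n}:\ n\ge1,\ D\mbox{ a subgroup of }\hat G^n,\ D\cap\Gamma^n=\{0\}\right\}
\end{align}
The subgroups in this definition are the linear zero-error codes for the confusability graph $\cG$. The next theorem is proved in Appendix \ref{app_cyc}.

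\begin{theorem} \label{th_cyc}
For a noiseless main channel and a modulo-additive eavesdropper, $\Lambda=\vartheta(\cG)$ and
\begin{align}
\log\Theta_{\rm lin}(\cG)\le C_0\le\log\vartheta(\cG) \label{sand}
\end{align}
\end{theorem}

The logarithm of the Shannon capacity of $\cG$ lies between the same two bounds. Hence, whenever they meet, the zero-leakage capacity equals the zero-error capacity of a graph on the Fourier side.

\subsection{The Typewriter Eavesdropper}

Let $G=\mathbb Z_k$, and let $U$ be uniform on $\{0,\ldots,\ell-1\}$, with $\ell\le k$. Then $C_s=\log\ell$, while
\begin{align}
C_0=\log\gcd(k,\ell)
\end{align}
To see this, let $D=\{\gamma:\ell\gamma=0\}$, a subgroup of size $\gcd(k,\ell)$. The complement of $\Gamma$ is $D\setminus\{0\}$, so $\Theta_{\rm lin}(\cG)\ge|D|$. If $\hat P$ vanishes on $\Gamma\setminus\{0\}$, then $P$ is constant on the cosets of a subgroup of size $k/|D|$, and so $P(0)\le|D|/k$. By (\ref{lam_cyc}) in Appendix \ref{app_cyc}, $\Lambda\le|D|$.

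\subsection{The Pentagon and Paley Eavesdroppers}

Let $G=\mathbb Z_k$ for a prime $k\equiv1\pmod4$, and let $\Gamma$ be the set of squares. Then
\begin{align}
C_0=\tfrac12\log k
\end{align}
Indeed, if $r$ is a non-square, then $D=\{(\gamma,r\gamma)\}$ meets $\Gamma^2$ only at zero, so $\Theta_{\rm lin}(\cG)\ge\sqrt k$. For a vertex-transitive graph and its complement, Lov\'asz \cite[Theorem 8]{lovasz} proved that
\begin{align}
\vartheta(\cG)\,\vartheta(\overline{\cG})=|G| \label{prod}
\end{align}
Here $\cG$ is isomorphic to its complement, so $\vartheta(\cG)=\sqrt k$.

For $k=5$, the graph is the pentagon, and we may take $P_U(u)=\frac15\left(1+c\cos\frac{2\pi u}5\right)$ with any $0<c\le1$. Alice sends a uniformly random pair with $X_1+2X_2=M$, and this code is optimal. As $c\to0$, the secrecy capacity tends to $\log5$, but $C_0$ stays at $\frac12\log5$. By Corollary \ref{cor4}, five is the smallest input size for which the upper bound $\log\Lambda$ is in question for a noiseless main channel, just as the pentagon was the smallest open case in \cite{shannon56}.

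We remark on one consequence of (\ref{prod}). Consider two parallel channels whose graphs are $\cG$ and $\overline{\cG}$. The subgroup $\{(\gamma,\gamma)\}$ shows that together they achieve the rate $\log|G|=\log\vartheta(\cG)+\log\vartheta(\overline{\cG})$. Therefore, either the upper bound in (\ref{sand}) is tight for every modulo-additive eavesdropper, or $C_0$ is not additive over parallel channels.

\section{Conclusions} \label{concl}

In this paper, we studied the wiretap channel under Shannon's requirement of zero leakage. We showed that the resulting capacity marks the rate at which the secrecy exponent becomes infinite. For deterministic main channels, we proved that it is given by a linear program whenever the main output is binary or the eavesdropper is simplicial, and in the latter case we found the whole rate region. We also solved two classes with a noisy main channel. For modulo-additive eavesdroppers, we identified the linear program with the Lov\'asz number and evaluated the capacity for the typewriter and Paley channels. Two questions remain open. We do not know whether $C_0=\log\Lambda$ for every deterministic main channel, and we have no single-letter formula for a general noisy main channel, even when the eavesdropper is simplicial.

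\appendix
\appendixpage

\section{Proof of Theorem \ref{th_gen}} \label{app_gen}

(a) Fano's inequality with $V=M$ gives $C_0\le\sup_nC^{(n)}$. Conversely, let $V$ attain $C^{(n)}$. The distributions $P_{X^n|V=v}$ are equivalent, and so are their tensor products. Hence any code for the channel from $V$ to $Y^n$ has zero leakage, and $C_0\ge C^{(n)}$. Condition (\ref{zl}) involves only $\cL$.

If $W_B(y|\cdot)\in\cL$ for all $y$, then part (c) with $F=W_B$ gives $C_0=0$. Otherwise, there is a measure $\nu\equiv0$ with $\nu W_B\ne0$. Its normalized positive and negative parts are equivalent distributions with different outputs at Bob, so $C^{(1)}>0$.

(b) Choose a matrix $B$ with $W_EBW_E=W_E$, and let $b$ be the largest $\ell_1$ norm of a row of $B$. Fix $\kappa>\log(b|\cX|)$. Given a code as in the statement, let
\begin{align}
\delta_m=(P_m-P_1)W_E^nB^{\otimes n},\qquad s=b^ne^{-\kappa n}
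\end{align}
Then $\delta_m\equiv P_m-P_1$, the total mass of $\delta_m$ is zero, and $\|\delta_m\|\le s$. With $\mathbf1$ denoting the counting measure on $\cX^n$, define
\begin{align}
P_m'=\frac{P_m-\delta_m+s\mathbf1}{1+s|\cX|^n}
\end{align}
Each $P'_m$ is a distribution, and it is equivalent to $(P_1+s\mathbf1)/(1+s|\cX|^n)$. Moreover, $\|P_m'-P_m\|\le s+2s|\cX|^n\to0$. Thus the $P'_m$, with the original decoder, form a zero-leakage code with vanishing error probability.

(c) Since $F^n(y^n|\cdot)\in\cL^{\otimes n}$, the distribution $P_mF^n$ does not depend on $m$. Using it as a reference distribution, and then using the joint convexity of relative entropy, we get
\begin{align}
I(M;Y^n)\le\max_mD(P_mW_B^n\|P_mF^n)\le n\max_xD\big(W_B(\cdot|x)\|F(\cdot|x)\big)
\end{align}
Fano's inequality completes the proof.

\section{Proof of Theorem \ref{th_out}} \label{app_out}

For a distribution $P$ on $\cX^n$, define $w_P(y^n)$ as in (\ref{w}), with $g$ applied to each coordinate. Let $s=1/(1+\mu)$, and let $\lambda=\max_P\sum_yw_P(y)^s$ be the one-letter maximum. We claim that, for every $P$ on $\cX^n$,
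\begin{align}
\sum_{y^n}w_P(y^n)^s\le\lambda^n \label{tens}
\end{align}
We use induction on $n$. Let $P_{(1)}$ be the marginal of $P$ on the first coordinate. By linear programming duality applied to (\ref{w}), for each $y$ there is a function $\psi_y\in\cL$ with
\begin{align}
\psi_y(x)\ge1\{g(x)=y\}\quad\forall x,\qquad P_{(1)}(\psi_y)=w_{P_{(1)}}(y)
\end{align}
Let $P'\equiv P$. Then $P'_{(1)}(\psi_y)=w_{P_{(1)}}(y)$ as well. If this number is zero, then $Y_1=y$ has probability zero under $P'$. Otherwise, define a distribution on the remaining coordinates by
\begin{align}
P'_y(x_2^n)=\frac1{w_{P_{(1)}}(y)}\sum_{x_1}P'(x^n)\psi_y(x_1)
\end{align}
and define $P_y$ from $P$ in the same way. Since $\psi_y\otimes\cL^{\otimes(n-1)}\subset\cL^{\otimes n}$, we have $P'_y\equiv P_y$. Therefore,
\begin{align}
P'[Y^n=y^n]\le w_{P_{(1)}}(y_1)\,P'_{y_1}[Y_2^n=y_2^n]\le w_{P_{(1)}}(y_1)\,w_{P_{y_1}}(y_2^n)
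\end{align}
We maximize over $P'$, raise to the power $s$, and sum first over $y_2^n$ and then over $y_1$. This proves (\ref{tens}).

Now consider a zero-leakage code, and let $P$ be the distribution of $X^n$. Each $P_m$ is equivalent to $P$, so $\Pr[Y^n=y^n|M=m]\le w_P(y^n)$. Hence,
\begin{align}
\mu I(M,M';Y^n)+I(M;Y^n)&\le(1+\mu)H(Y^n)-H(Y^n|M)\\
&\le(1+\mu)\left(H(Y^n)+\E\log w_P(Y^n)^s\right)\\
&\le(1+\mu)\log\sum_{y^n}w_P(y^n)^s \label{jensen}\\
&\le n\Phi(\mu)
\end{align}
where (\ref{jensen}) follows from Jensen's inequality. Fano's inequality now gives (\ref{region}). Finally, the probability of decoding $M$ correctly is at most $\frac1{N_s}\sum_{y^n}w_P(y^n)$, which is at most $\Lambda^n/N_s$ by (\ref{tens}) with $s=1$.

\section{Proof of Theorem \ref{th_bin}} \label{app_bin}

By Theorem \ref{th_out}, it suffices to achieve every rate $0<R_s<\log\Lambda$. Let $P^{(0)}\equiv P^{(1)}$ attain the maximum in (\ref{lp}). We write $P^{(y)}=a_y+r_y$, where $a_y$ is the restriction of $P^{(y)}$ to $g^{-1}(y)$. Then $\|a_0\|+\|a_1\|=\Lambda$ and $\|r_0\|+\|r_1\|=2-\Lambda$. Define
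\begin{align}
\nu_0=\frac{a_0+a_1}\Lambda,\qquad\nu_1=\frac{r_1-r_0}\Lambda
\end{align}
The measure $\nu_0$ is a distribution. The signed measure $\nu_1$ satisfies
\begin{align}
\nu_1\equiv\frac{a_0-a_1}\Lambda,\qquad\|\nu_1\|\le\frac2\Lambda-1 \label{nu1}
\end{align}
For $c\in\mathbb F_2^n$, let $\nu_c=\nu_{c_1}\otimes\cdots\otimes\nu_{c_n}$.

Let $k=\lfloor nR_s/\log2\rfloor$. For a binary $k\times n$ matrix $H$, put
\begin{align}
\eta=\sum_{u\in\mathbb F_2^k\setminus\{0\}}\|\nu_{uH}\|
\end{align}
If $H$ is uniformly random, then $uH$ is uniform on $\mathbb F_2^n$ for every $u\ne0$. By (\ref{nu1}),
\begin{align}
\E\,\eta\le2^k\Big(\frac{1+\|\nu_1\|}2\Big)^n\le2^k\Lambda^{-n}
\end{align}
We fix a matrix $H$ with $\eta\le2^k\Lambda^{-n}$, so that $\eta\to0$.

For each message $m\in\mathbb F_2^k$, we define two nonnegative measures on $\cX^n$:
\begin{align}
A_m&=\frac{2^k}{\Lambda^n}\sum_{y^n:\,Hy^n=m}a_{y_1}\otimes\cdots\otimes a_{y_n}\\
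K_m&=\sum_{u\ne0}\left(|\nu_{uH}|-(-1)^{u\cdot m}\nu_{uH}\right)
\end{align}
Here $|\nu|$ is the pointwise absolute value. Using $2^k\,1\{Hy^n=m\}=\sum_u(-1)^{u\cdot m+(uH)\cdot y^n}$ and then (\ref{nu1}), we get
\begin{align}
A_m=\sum_u(-1)^{u\cdot m}\bigotimes_{i=1}^n\frac{a_0+(-1)^{(uH)_i}a_1}\Lambda\ \equiv\ \sum_u(-1)^{u\cdot m}\nu_{uH}
\end{align}
Consequently,
\begin{align}
A_m+K_m\equiv\nu_0^{\otimes n}+\sum_{u\ne0}|\nu_{uH}|
\end{align}
The right hand side does not depend on $m$, and its total mass is $1+\eta$. Thus $P_m=(A_m+K_m)/(1+\eta)$ is a distribution, and the code $\{P_m\}$ has zero leakage. Bob outputs $HY^n$. This is correct on the support of $A_m$, so the error probability is at most $\|K_m\|\le2\eta$, which tends to zero.

\section{Proof of Theorem \ref{th_simp}} \label{app_simp}

The converse is Theorem \ref{th_out}. For the direct part, fix $\mu\ge0$. For an input distribution $P$ and a distribution $p$ on $\cY$, let
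\begin{align}
f(p,P)=H(p)+\sum_yp(y)\log w_P(y)
\end{align}
For fixed $P$, the sum $\mu H(p)+f(p,P)$ is maximized by $p(y)\propto w_P(y)^{1/(1+\mu)}$. Its maximum over both $p$ and $P$ is therefore $\Phi(\mu)$. Let $(p,P)$ be a maximizer, and write $f=f(p,P)$. We have $f\le H(p)$ since $w_P\le1$. We also have $f\ge0$, because an input distribution $\tilde P$ under which $g(X)$ has distribution $p$ satisfies $w_{\tilde P}\ge p$, and so $f\ge f(p,\tilde P)\ge0$.

We show that $(H(p),f)$ is in the zero-leakage region. If $f=0$, no secrecy is needed and this is clear. Let $0<R_s<f$, and put $Q=PT$. For each $y$ with $p(y)>0$, take a maximizer in (\ref{w}), and let $\rho_y$ be its conditional distribution on $g^{-1}(y)$. Then
\begin{align}
w_P(y)\,\rho_yT\le Q \label{ptw}
\end{align}
pointwise. Let $p_n\to p$ be types supported inside the support of $p$. We apply Lemma \ref{lm_bin} to the distributions $\rho_{y_1}\otimes\cdots\otimes\rho_{y_n}$, one for each sequence $y^n$ of type $p_n$. Their number is $N=e^{nH(p)+o(n)}$, and (\ref{ptw}) gives
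\begin{align}
A\le\prod_yw_P(y)^{-np_n(y)}=e^{n(H(p)-f)+o(n)}
\end{align}
We take $\epsilon=1/n$ and $J=\lfloor Ne^{-nR_s}\rfloor$. As $J/A\ge e^{n(f-R_s)-o(n)}$, the hypothesis of the lemma holds for large $n$.

The secret message selects a set $B_m$, and the open message selects a sequence $y^n$ in it. With probability $1/(1+2\epsilon)$, Alice draws her input from $\rho_{y_1}\otimes\cdots\otimes\rho_{y_n}$, in which case Bob receives $y^n$ and recovers both messages. Otherwise, she draws it from $\sigma_m$. Averaging over the open message gives (\ref{pm}), so the leakage is zero. The error probability is at most $2\epsilon$. Since $N_s=\lfloor N/J\rfloor\ge\lfloor e^{nR_s}\rfloor$ and $N_sN_o\ge N/2$, the pair $(H(p),R_s)$ is achievable.

Finally, consider the set of points in the plane that are dominated componentwise by a point of the zero-leakage region. It is closed, and it is convex by time sharing, which preserves zero leakage. We have shown that its support function in the direction $(\mu,1)$ equals $\Phi(\mu)$ for every $\mu\ge0$. These directions, together with their limit $(1,0)$, determine the set. Its points with $0\le R_s\le R$ form the zero-leakage region.

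\section{Proof of Corollary \ref{cor_fin}} \label{app_fin}

Here $T=W_E$. Let $z(x)=0$ for $x\in\{0,a\}$, and $z(x)=1$ otherwise. Let $k(x^n)$ be the number of coordinates of $x^n$ that equal $a$ or $1-a$. For a distribution $Q$ on $\{0,1\}^n$, define
\begin{align}
R_Q(x^n)=\frac{c^{k(x^n)}}{(1+c)^n}\,Q(z(x_1),\ldots,z(x_n))
\end{align}
which is a distribution on $\cX^n$. The input $x^n$ produces $(z(x_1),\ldots,z(x_n))$ with probability $c^{-k(x^n)}$. Therefore, every $P$ with $PW_E^n=Q$ satisfies
\begin{align}
P\le(1+c)^nR_Q \label{pr}
\end{align}
For $n=1$, this gives $\Lambda\le1+c$. The uniform $Q$ in (\ref{noiseless}) attains this value, so $C_0=\log(1+c)$.

Now let $V$ be feasible in (\ref{cn}), let $P_v=P_{X^n|V=v}$, and let $Q$ be the distribution of $Z^n$. By (\ref{pr}),
\begin{align}
I(V;X^n)=\sum_vp(v)D(P_v\|R_Q)-D(P_{X^n}\|R_Q)\le n\log(1+c)
\end{align}
Suppose that equality holds. Then $P_{X^n}=R_Q$, and each $P_v$ equals $(1+c)^nR_Q$ on its support. The first condition gives $Q=R_QW_E^n$. This says that $Q$ is invariant under $n$ parallel binary symmetric channels with crossover probability $ac/(1+c)\in(0,\frac12)$, so $Q$ is uniform. The second condition then gives
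\begin{align}
\sum_{x^n:\,P_v(x^n)>0}c^{k(x^n)}=2^n
\end{align}
Since $c$ is transcendental, $k(x^n)=0$ on the support of every $P_v$. This is a contradiction, as $P_{X^n}=R_Q$ has full support.

\section{Proof of Theorem \ref{th_noisy}} \label{app_noisy}

(a) Let $T_v=P_{X|V=v}T$ and $\Delta=\sum_vp(v)D_\alpha(T_v\|Q)$. We may assume that $\Delta<I(V;Y)$, and we fix $r$ strictly between the two. For the channel from $V$ to $Y$, there are codes with $N=\lceil e^{nr}\rceil$ codewords of a common type $p_n\to p$ and vanishing maximal error probability \cite[Chapter 6]{CKbook}. Let $\rho_j$ be the distribution of $X^n$ given the $j$th codeword, and let $\pi_j=\rho_jT^n$. By H\"older's inequality,
\begin{align}
A\le\sum_{t^n}\Big(\sum_j\pi_j(t^n)^\alpha\Big)^{1/\alpha}&\le\Big(\sum_j\sum_{t^n}\pi_j(t^n)^\alpha Q^n(t^n)^{1-\alpha}\Big)^{1/\alpha}\\
&=N^{1/\alpha}\,e^{n\frac{\alpha-1}\alpha\Delta+o(n)}
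\end{align}
We apply Lemma \ref{lm_bin} with $\epsilon=1/n$ and $J=\lceil n^4A\rceil$, which meets its hypothesis for large $n$. Bob decodes $j$ and outputs the index of the set that contains it. This adds at most $2\epsilon$ to the error probability. The rate $\frac1n\log\lfloor N/J\rfloor$ is at least $\frac{\alpha-1}\alpha(r-\Delta)-o(1)$. Letting $r\to I(V;Y)$ gives (\ref{lb}).

(b) Here $T$ is the deterministic channel $x\mapsto\tau(x)$. A code has zero leakage to Eve if and only if it has zero leakage through $T$, so the converse follows from Theorem \ref{th_ck} applied to $(W_B,T)$.

For the direct part, take a code for $(W_B,T)$ as in Theorem \ref{th_ck}. Let $Q_m=P_mT^n$, and let $Q$ be the average of the $Q_m$. By Pinsker's inequality, the average of $\|Q_m-Q\|$ over $m$ tends to zero. We modify the encoder as follows. Alice draws $t^n$ from $Q$, and then draws $X^n$ from $P_m$ conditioned on $\tau(X_i)=t_i$ for all $i$. If this event has probability zero under $P_m$, she sends any sequence in it. The new distribution $P_m'$ satisfies $P'_mT^n=Q$ and $\|P_m'-P_m\|=\|Q-Q_m\|$. Hence the new code has zero leakage and vanishing error probability.

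\section{Proof of Theorem \ref{th_cyc}} \label{app_cyc}

We first show that
\begin{align}
\Lambda=|G|\max\left\{P(0):\ P\mbox{ is a distribution with }\hat P=0\mbox{ on }\Gamma\setminus\{0\}\right\} \label{lam_cyc}
\end{align}
If $P$ is feasible in (\ref{lam_cyc}), then its translates are equivalent, and they give the value $|G|P(0)$ in (\ref{lp}). Conversely, given equivalent distributions $P^{(x)}$, $x\in G$, let $P(u)=\frac1{|G|}\sum_xP^{(x)}(u+x)$. Then $|G|P(0)=\sum_xP^{(x)}(x)$, and
\begin{align}
\hat P(\gamma)=\frac1{|G|}\sum_x\overline{\chi_\gamma(x)}\,\hat P^{(x)}(\gamma)
\end{align}
For $\gamma\in\Gamma\setminus\{0\}$, the factor $\hat P^{(x)}(\gamma)$ does not depend on $x$, so $\hat P(\gamma)=0$. This proves (\ref{lam_cyc}).

Next, let $P$ be feasible in (\ref{lam_cyc}). The matrix with entries $\mathrm{Re}\,\hat P(\gamma-\gamma')/|G|$ is positive semidefinite, has trace one and vanishes on the edges of $\cG$. Its entries sum to $\sum_\gamma\hat P(\gamma)=|G|P(0)$. Thus $\Lambda\le\vartheta(\cG)$. Conversely, average an optimal matrix for $\vartheta(\cG)$ over the translations of $\hat G$. The result is still optimal, and has entries $\phi(\gamma-\gamma')/|G|$ for a positive definite function $\phi$ with $\phi(0)=1$. By Bochner's theorem, $\phi=\hat P$ for a distribution $P$, which is feasible in (\ref{lam_cyc}) and has $|G|P(0)=\vartheta(\cG)$. Therefore $\Lambda=\vartheta(\cG)$, and the upper bound in (\ref{sand}) follows from Theorem \ref{th_out}.

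For the lower bound, let $D$ be a subgroup of $\hat G^n$ with $D\cap\Gamma^n=\{0\}$. Its annihilator in $G^n$ has $|D|$ cosets. Let $P_m$ be uniform on the $m$th coset. Then $\hat P_m$ vanishes outside $D$ and equals one at zero, so all the $\hat P_m$ agree on $\Gamma^n$. The $P_m$ are thus equivalent and have disjoint supports. By Theorem \ref{th_gen}(a), $C_0\ge C^{(n)}\ge\frac1n\log|D|$.

\end{document}
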